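\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title{\bf Sobolev solvability of planar parabolic equations with coefficients measurable in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that uniformly parabolic equations in nondivergence form in two space variables are uniquely solvable in $W^{2,1}_p$ when the coefficients are merely measurable in space and are constant, or VMO, in time. The trace of the coefficient matrix needs no regularity in space, and $p$ ranges over the optimal elliptic interval around $2$. We also prove, in every dimension, an $L^p$ estimate for the time derivative of the Perron solution of $u_t-F(D^2u,x)=f$, without convexity of $F$. In the plane it yields Sobolev solutions of Isaacs equations with measurable coefficients.
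\end{abstract}

\section{Introduction}

The subject of this paper is the solvability in Sobolev spaces of
\begin{equation}\label{eq:lin}
\left\{\begin{array}{ll}
u_t-a_{ij}\partial_{ij}u=f&\text{in }\R^n\times(0,T),\\
u(\cdot,0)=0&\text{in }\R^n,
\end{array}\right.
\end{equation}
where the symmetric matrix $a=(a_{ij})$ is bounded and uniformly elliptic but has no regularity in $x$. Our main concern is the case $n=2$.

We also treat the fully nonlinear problem
\begin{equation}\label{eq:non}
\left\{\begin{array}{ll}
u_t-F(D^2u,x)=f(x,t)&\text{in }D,\\
u=\varphi&\text{on }\partial_pD,
\end{array}\right.
\end{equation}
in a cylinder $D$. The model is the Isaacs operator $F(X,x)=\sup_\alpha\inf_\beta a^{\alpha\beta}_{ij}(x)X_{ij}$.

For elliptic equations in the plane, measurability of the coefficients is enough. The $W^{2,2}$ estimate goes back to S. Bernstein, and solvability to G. Talenti \cite{Ta}. If the ratio of the eigenvalues of $a$ is at most $K$, the work of K. Astala, T. Iwaniec, E. Saksman and G. Martin \cite{AIS,AIM} gives the $W^{2,p}$ estimate for
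\begin{equation}\label{eq:range}
\frac{2K}{K+1}<p<\frac{2K}{K-1}.
\end{equation}

The parabolic theory is less complete. In 1970, N. V. Krylov \cite{K70} obtained $W^{2,1}_2$ solvability in two space variables, also for minimax equations, under a restriction on the trace: $a_{11}+a_{22}$ must not depend on $x$. The restriction appears because multiplying the equation by $\Delta u$ produces the term $\int(\tr a)\det D^2u\,dx$. H. Dong and Krylov \cite{DK} treated $p$ close to $2$ and additional space variables, still requiring regularity of $a_{11}+a_{22}$ in $x$. Other results cover coefficients that are VMO in $x$ \cite{K07} or measurable in one space variable \cite{KK}; see the survey \cite{Do}. For arbitrary measurable $a(x)$, L. Escauriaza \cite{Es} proved Gaussian bounds relative to an adjoint solution, and the semigroup in the corresponding weighted space is studied in \cite{EHH}. As far as we know, it has remained open whether the planar elliptic theorem has a parabolic counterpart without the trace condition, even for $p=2$ and time-independent coefficients. We show that it does.

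For \eqref{eq:non}, the $W^{2,1}_p$ estimates of L. Wang \cite{Wa} and of Dong, Krylov and X. Li \cite{DKL} need small oscillation in $x$, together with convexity or $C^{1,1}$ estimates for the frozen equation. Without such assumptions these estimates fail in high dimensions, by the examples of N. Nadirashvili and S. Vl\u adu\c t \cite{NV}. In H\"older spaces the time derivative is known to behave better than the Hessian. B. Andrews \cite{An} used this in two space variables, and H. Chang-Lara and D. Kriventsov \cite{CK} proved that $u_t$ is H\"older continuous when the data are. We prove a statement of this kind in $L^p$.

In Section 3, we construct the largest continuous viscosity solution of \eqref{eq:non} for continuous $F$ and $f$. No comparison principle for $F$ is assumed. Its role is taken by the fact that the difference of two largest solutions satisfies the Pucci inequalities.

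In Section 4, we estimate the time derivative in every dimension. Theorems \ref{thm:ut} and \ref{thm:meas} give $u_t\in L^p_{\rm loc}$ for $f\in L^p$, $p>n+1$, with constants that depend on $F$ only through its ellipticity. For linear equations we need much smaller exponents. We reach them by dominating the semigroup, at complex times, by a maximal function.

In Section 5, we combine these bounds with elliptic estimates on time slices. The main result is Theorem \ref{thm:main}: for $n=2$ and $p$ as in \eqref{eq:range}, problem \eqref{eq:lin} has a unique solution in $W^{2,1}_p$ whenever $a$ is measurable in $x$ and VMO in $t$. The proof also works in any dimension under the elliptic Cordes condition, for $p$ near $2$. Theorem \ref{thm:isaacs} gives $W^{2,1}_{2,\rm loc}$ solutions of \eqref{eq:non} in the plane for $f\in L^p$, $p>3$. We make no claim about coefficients that are merely measurable in both $x$ and $t$. For those, solvability can fail for some $p$ already in one space variable \cite{K16}.

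\section{Notation and definitions}

Fix $n\ge2$ and $0<\lambda\le\Lambda$. For symmetric matrices we write $a:X=a_{ij}X_{ij}$ and $|X|^2=X:X$. The Pucci operators $\cM^+(X)$ and $\cM^-(X)$ are the maximum and the minimum of $a:X$ over $\lambda I\le a\le\Lambda I$.

A \emph{cube} of radius $r$ is a set
\[
Q=Q_r(x_0,t_0)=\{(x,t):\ \max_i|x_i-x_{0,i}|<r,\ |t-t_0|<r^2\},
\]
and $\kappa Q=Q_{\kappa r}(x_0,t_0)$. Up to a null set, $Q$ splits into $2^{n+2}$ cubes of radius $r/2$. Repeating the splitting gives the \emph{dyadic subcubes} of $Q$, among which we count $Q$ itself. For $s,h>0$ put
\[
[g]_{s,Q}=\Big(\frac1{|Q|}\int_Q|g|^s\Big)^{1/s},\qquad \delta_hu(x,t)=\frac{u(x,t)-u(x,t-h)}h .
\]
Let $\mathbb Mg(z)=\sup_{Q\ni z}[g]_{1,Q}$, and let $M$ be the Hardy--Littlewood maximal operator on $\R^n$.

A \emph{cylinder} is a set $D=\Omega\times(t_1,t_2)$, where $\Omega$ is a bounded Lipschitz domain and $t_1,t_2$ are finite. We put $D^\flat=\overline\Omega\times[t_1,t_2)$ and $\partial_pD=D^\flat\setminus D$. Boundary data $\varphi$ are always uniformly continuous. The space $W^{2,1}_p$ consists of the functions with $u,Du,D^2u,u_t\in L^p$.

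The operator $F$ always satisfies the following conditions.
\begin{itemize}
\item[(A0)] $F(X,\cdot)$ is measurable on $\R^n$ for each $X$, and $F(0,x)=0$.
\item[(A1)] $\cM^-(X-Y)\le F(X,x)-F(Y,x)\le\cM^+(X-Y)$.
\end{itemize}
Linear coefficients take values in a set $\cK$, which comes with an interval $J$.
\begin{itemize}
\item[(H0)] $\cK$ is a nonempty compact convex set of symmetric matrices with eigenvalues in $[\lambda,\Lambda]$.
\item[(H1)] $J\subset(1,\infty)$ is an open interval containing $2$. For each $p\in J$ there is $N_p$ such that, for all measurable $a:\R^n\to\cK$ and all $v\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:ell}
\|D^2v\|_{L^p}\le N_p\|a:D^2v\|_{L^p}.
\end{equation}
\end{itemize}
By density, \eqref{eq:ell} holds for $v\in W^{2,p}(\R^n)$. The two examples below are known \cite{AIM,Ca}.

\begin{lemma}\label{lem:ex}
Let $\cK$ consist of the matrices $\lambda I\le a\le\Lambda I$ subject to one of the following conditions. Then {\rm(H0)} and {\rm(H1)} hold.
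\begin{itemize}
\item[(i)] $n=2$ and $\lambda_{\max}(a)\le K\lambda_{\min}(a)$. Here $J$ is the interval \eqref{eq:range}, read as $(1,\infty)$ if $K=1$.
\item[(ii)] {\rm(Cordes condition)} $(n-1+\delta)|a|^2\le(\tr a)^2$, where $0<\delta<1$. Here $J$ is a neighborhood of $2$ depending on $n,\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Both conditions are convex on positive matrices.

(i) Let $\zeta=x_1+ix_2$, $k=(K-1)/(K+1)$ and $\beta=(a_{11}-a_{22}+2ia_{12})/\tr a$. Then $|\beta|\le k$ and
\[
\frac{a:D^2v}{2\tr a}=v_{\zeta\bar\zeta}+\operatorname{Re}(\beta v_{\zeta\zeta})=(I-\mu\mathcal B)v_{\zeta\bar\zeta}.
\]
Here $\mathcal B$ is the Beurling transform, and $\mu$ is a measurable function, depending on $v$, with $|\mu|\le k$. By \cite{AIS}, $\|g\|_{L^p}\le C(k,p)\|(I-\mu\mathcal B)g\|_{L^p}$ for $1+k<p<1+1/k$, which is \eqref{eq:range}. The Calder\'on--Zygmund inequality $\|D^2v\|_{L^p}\le c_p\|\Delta v\|_{L^p}$ now gives \eqref{eq:ell}.

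(ii) We have $|I-a\tr a/|a|^2|^2\le1-\delta$. Also $c_2=1$, so $c_p\sqrt{1-\delta}<1$ for $p$ near $2$ by interpolation. This implies \eqref{eq:ell}.
\end{proof}

\begin{definition}
Let $F$ and $f$ be continuous. An upper semicontinuous function $u$ is a viscosity subsolution of $u_t-F(D^2u,x)=f$ if $\psi_t-F(D^2\psi,x)\le f$ at every local maximum of $u-\psi$ with $\psi$ smooth. Supersolutions are defined symmetrically, and a solution is both.

For measurable $F$ and $f\in L^p$, $p>n+1$, a continuous function $u$ is an $L^p$-viscosity solution if the same conditions hold for $\psi\in W^{2,1}_{p,\rm loc}$, with $\psi_t-F(D^2\psi,x)-f$ replaced by its essential lower limit at maxima and its essential upper limit at minima.
\end{definition}

\begin{definition}
For a bounded continuous $g\ge0$, the class $S(g)$ consists of the continuous functions $w$ with
\[
w_t-\cM^+(D^2w)\le g,\qquad w_t-\cM^-(D^2w)\ge-g
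\]
in the viscosity sense.
\end{definition}

We use the Krylov--Safonov Harnack inequality and H\"older estimate, and the following four results; see \cite{KS,Wa,IS}. Statement (iv) is the parabolic $W^{2,\epsilon}$ estimate of \cite{Wa}. The particular shapes of the cubes are obtained by the usual covering arguments.

\begin{lemma}\label{lem:known}
Let $Q=Q_r(x_0,t_0)$. There are $c,\epsilon\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] If $D\subset Q$ is a cylinder and $w\in C(D^\flat)\cap S(g)$ vanishes on $\partial_pD$, then $\sup_D|w|\le Cr^{n/(n+1)}\|g\|_{L^{n+1}(D)}$.
\item[(ii)] Let $w\ge0$ be bounded and lower semicontinuous, with $w_t-\cM^-(D^2w)\ge-b$ in $4Q$ for a constant $b\ge0$. If $w\ge m$ on at least half of $Q^-:=Q_r(x_0,t_0-4r^2)$ in measure, then $w\ge cm-Cbr^2$ in $Q$.
\item[(iii)] If $w\in S(g)$ in $2Q$, then $\sup_Q|w|\le C([w]_{\epsilon,2Q}+r^2[g]_{n+1,2Q})$.
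\item[(iv)] Let $w\in S(g)$ in $9Q$. Let $\Theta(x,t)$ be the infimum of the $A\ge0$ for which there are vectors $\xi_\pm$ with
\[
\pm\big(w(y,s)-w(x,t)-\xi_\pm\cdot(y-x)\big)\le A(|y-x|^2+t-s)
\]
for all $(y,s)\in9Q$, $s\le t$. Then $[\Theta]_{\epsilon,6Q}\le C(r^{-2}\sup_{9Q}|w|+[g]_{n+1,9Q})$.
\end{itemize}
\end{lemma}

Taking $y=x$ in (iv), we get
\begin{equation}\label{eq:eps}
[\delta_hw]_{\epsilon,6Q}\le C\Big(r^{-2}\sup_{9Q}|w|+[g]_{n+1,9Q}\Big),\qquad 0<h\le r^2 .
\end{equation}
The letter $\epsilon$ keeps this meaning throughout.

\section{Perron's method}

In this section $F$ is continuous, and $f$ is bounded and continuous in a cylinder $D$. Maximal solutions of elliptic equations without uniqueness were studied by R. Jensen and A. \'Swi\k{e}ch \cite{JS}. We follow C. Mou \cite{Mou} (see also S. Koike \cite{Ko}) in taking the supremum over continuous subsolutions and proving its continuity by the weak Harnack inequality.

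Let $\cF$ be the set of viscosity subsolutions $v\in C(D^\flat)$ of the equation in \eqref{eq:non} with $v\le\varphi$ on $\partial_pD$. It is closed under finite maxima. Put
\[
u=\sup_{v\in\cF}v,\qquad b=\sup_D|f|.
\]
By \cite{CKLS} there are $\underline u,\overline u\in C(\overline D)$, equal to $\varphi$ on $\partial_pD$, with
\[
\underline u_t-\cM^-(D^2\underline u)=-b,\qquad \overline u_t-\cM^+(D^2\overline u)=b.
\]
Then $\underline u\in\cF$, and comparison for $\cM^+$ gives $v\le\overline u$ for all $v\in\cF$. Hence $u$ is lower semicontinuous and
\begin{equation}\label{eq:bar}
\underline u\le u\le\overline u .
\end{equation}

\begin{lemma}\label{lem:diff}
Let $O\subset D$ be open and let $v,g\in C(O)$ satisfy $v_t-F(D^2v,x)\le g$ in $O$ in the viscosity sense. Then $w=v-u$ satisfies $w_t-\cM^+(D^2w)\le g-f$ in $O$ in the viscosity sense.
\end{lemma}

\begin{proof}
Otherwise there are a smooth $\psi$ and a cube $Q$ with center $z_0$ and $\overline Q\subset O$ such that $w(z_0)=\psi(z_0)$, $w<\psi$ on $\partial Q$, and
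\[
\psi_t-\cM^+(D^2\psi)>g-f\quad\text{in }Q.
\]
By (A1), $\tilde v=v-\psi$ satisfies $\tilde v_t-F(D^2\tilde v,x)\le f$ in $Q$. Moreover $\tilde v<u$ on the compact set $\partial Q$. Taking the maximum of finitely many members of $\cF$, we find $v_1\in\cF$ and $\eta>0$ with $\tilde v+\eta<v_1$ on $\partial Q$. The function equal to $\max\{v_1,\tilde v+\eta\}$ in $Q$ and to $v_1$ elsewhere belongs to $\cF$. Its value at $z_0$ is at least $u(z_0)+\eta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:per}
The function $u$ belongs to $C(D^\flat)$ and is a viscosity solution of \eqref{eq:non}.
\end{theorem}

\begin{proof}
Suppose that $\psi$ is smooth and $u-\psi$ has a local minimum at $z_0$. Apply Lemma \ref{lem:diff} with $v=\psi$ and $g=\psi_t-F(D^2\psi,x)$, and use a constant as the test function. This gives $g(z_0)\ge f(z_0)$. So $u$ is a supersolution, and in particular $u_t-\cM^-(D^2u)\ge-b$.

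Let $Q$ have radius $r$ and $\overline{4Q}\subset D$. Let $m_1$ and $m_2$ be the infimum and supremum of $u$ in $4Q$. If $u\ge(m_1+m_2)/2$ on at least half of $Q^-$, apply Lemma \ref{lem:known}(ii) to $u-m_1$. If not, then $m_2-v\ge(m_2-m_1)/2$ on at least half of $Q^-$ for every $v\in\cF$. In that case apply Lemma \ref{lem:known}(ii) to each $m_2-v$ and take the supremum over $v$. Either way,
\begin{equation}\label{eq:osc}
\osc_Qu\le(1-c/2)\osc_{4Q}u+Cbr^2.
\end{equation}
Thus $u$ is continuous in $D$. By \eqref{eq:bar} it is continuous on $D^\flat$ and equals $\varphi$ on $\partial_pD$. By Dini's theorem, $u$ is a locally uniform limit of members of $\cF$, so it is also a subsolution.
\end{proof}

We call $u$ the \emph{Perron solution}. Since $F$ does not depend on $t$, a time translate of a Perron solution is the Perron solution of the translated problem. Applying Lemma \ref{lem:diff} twice gives the following.

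\begin{corollary}\label{cor:diff}
Let $u_1,u_2$ be Perron solutions for the same $F$ in cylinders $D_1,D_2$, with right hand sides $f_1,f_2$. Then $u_1-u_2\in S(|f_1-f_2|)$ in $D_1\cap D_2$.
\end{corollary}

\section{Estimates of the time derivative}

We begin with a form of the real variable lemma of L. Caffarelli and I. Peral \cite{CP} and Z. Shen \cite{Sh}.

\begin{lemma}\label{lem:real}
Let $1<s<m<\infty$. Let $G\ge0$ be bounded and measurable on $9Q_0$, and let $\Phi\ge0$ be measurable on $Q_0$. Suppose that for each dyadic subcube $Q$ of $Q_0$ there are $G_1,G_2\ge0$ with $G\le G_1+G_2$ on $3Q$ and
\begin{equation}\label{eq:dec}
[G_1]_{m,3Q}\le A\Big([G]_{1,9Q}+\inf_Q\Phi\Big),\qquad [G_2]_{1,3Q}\le A\inf_Q\Phi .
\end{equation}
Then $[G]_{s,Q_0}\le C([G]_{1,9Q_0}+[\Phi]_{s,Q_0})$, where $C=C(n,s,m,A)$.
\end{lemma}

\begin{proof}
Let $G^*(z)$ be the supremum of $[G]_{1,9Q}$ over the dyadic subcubes $Q\ni z$. All these cubes satisfy $9Q\subset9Q_0$. The function $G^*$ is bounded, and $G\le G^*$ a.e. in $Q_0$.

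Let $\ell>\ell_0:=4^{n+2}[G]_{1,9Q_0}$ and $N\ge2$. The set $\{G^*>\ell\}$ is the union of the maximal dyadic cubes $Q'$ with $[G]_{1,9Q'}>\ell$. By the choice of $\ell_0$, each such $Q'$ has a third dyadic ancestor $Q$, and $[G]_{1,9Q}\le\ell$ by maximality.

Suppose that $\Phi\le N^{-m}\ell$ at some point of $Q'$, and take the $G_1,G_2$ belonging to $Q$. If $z\in Q'$ and $G^*(z)>N\ell$, then $[G]_{1,9Q''}>N\ell$ for a dyadic cube $Q''$ with $z\in Q''\subset Q'$. Since $9Q''\subset3Q$, we have $\mathbb M(G_i1_{3Q})(z)>N\ell/2$ for $i=1$ or $i=2$. The weak type $(m,m)$ and $(1,1)$ inequalities and \eqref{eq:dec} give
\[
|Q'\cap\{G^*>N\ell\}|\le C_1N^{-m}|Q'|,\qquad C_1=C_1(n,m,A).
\]
Summing over $Q'$, we obtain
\[
|\{G^*>N\ell\}|\le C_1N^{-m}|\{G^*>\ell\}|+|\{\Phi>N^{-m}\ell\}|.
\]
Multiply by $s\ell^{s-1}$ and integrate:
\[
N^{-s}\int_{Q_0}(G^*)^s\le\ell_0^s|Q_0|+C_1N^{-m}\int_{Q_0}(G^*)^s+N^{ms}\int_{Q_0}\Phi^s .
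\]
Since $s<m$, the middle term on the right is absorbed when $N$ is large.
\end{proof}

\subsection{Fully nonlinear case}

As in \cite{DKL}, we apply the real variable argument to a small power of the quantity to be estimated. Here that quantity is a difference quotient in time, and no bound for the Hessian of solutions of the homogeneous equation is needed.

\begin{theorem}\label{thm:ut}
Let $F$ be continuous, let $f$ be bounded and continuous, and let $u$ be the Perron solution of \eqref{eq:non}. If $n+1<p<\infty$ and $Q_0$ is a cube of radius $r_0$ with $\overline{14Q_0}\subset D$, then $u_t\in L^p(Q_0)$ and
\begin{equation}\label{eq:ut}
[u_t]_{p,Q_0}\le C\Big(r_0^{-2}\sup_{14Q_0}|u|+[f]_{p,14Q_0}\Big),
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,p$.
\end{theorem}

\begin{proof}
Fix $0<h\le r_0^2$. On $9Q_0$ put
\[
G=|\delta_hu|^\epsilon,\qquad g(x,t)=|f(x,t)|+|f(x,t-h)|,
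\]
and let $\Phi=(\mathbb M(g^{n+1}1_{9Q_0}))^{\epsilon/(n+1)}$. Let $Q$ be a dyadic subcube of radius $r$ and write $\beta=[g]_{n+1,9Q}$, so that $\beta^\epsilon\le\inf_Q\Phi$. We verify \eqref{eq:dec} with $\sup_{3Q}G_1$ in place of $[G_1]_{m,3Q}$.

Case 1: $h>r^2$. By Corollary \ref{cor:diff}, $\delta_hu\in S(g/h)$ in $9Q$. Lemma \ref{lem:known}(iii) gives
\[
\sup_{3Q}|\delta_hu|\le C\big([\delta_hu]_{\epsilon,6Q}+r^2h^{-1}\beta\big).
\]
So we can take $G_1=G$ and $G_2=0$.

Case 2: $h\le r^2$. Let $H$ be the Perron solution in $9Q$ with right hand side $0$ and boundary data $u$, and let $w=u-H$. By Corollary \ref{cor:diff}, $w\in S(|f|)$ in $9Q$. Lemma \ref{lem:known}(i) gives $|w|\le Cr^2\beta$, and then \eqref{eq:eps} gives
\[
[\delta_hw]_{\epsilon,6Q}\le C\beta .
\]
Corollary \ref{cor:diff} also shows that $\delta_hH\in S(0)$ in $6Q$. Hence, by Lemma \ref{lem:known}(iii),
\[
\sup_{3Q}|\delta_hH|^\epsilon\le C[\delta_hH]_{\epsilon,6Q}^\epsilon\le C\big([G]_{1,9Q}+\beta^\epsilon\big).
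\]
We take $G_1=|\delta_hH|^\epsilon$ and $G_2=|\delta_hw|^\epsilon$.

Now apply Lemma \ref{lem:real} with $s=p/\epsilon$ and $m=s+1$. As $\mathbb M$ is bounded on $L^{p/(n+1)}$,
\[
[\delta_hu]_{p,Q_0}\le C\big([\delta_hu]_{\epsilon,9Q_0}+[f]_{p,10Q_0}\big).
\]
Since $u\in S(|f|)$, estimate \eqref{eq:eps} for the cube $\frac32Q_0$ bounds the first term on the right by the right hand side of \eqref{eq:ut}. The constants do not depend on $h$, so we may let $h\to0$.
\end{proof}

\begin{remark}
If $F$ does not depend on $x$, the comparison principle holds \cite{CIL}. Then every viscosity solution with continuous $f$ is locally a Perron solution, and so satisfies \eqref{eq:ut}.
\end{remark}

For measurable $F$ and $n\ge3$, uniqueness fails even for linear elliptic equations \cite{Na}. We therefore state the next result as an existence theorem.

\begin{theorem}\label{thm:meas}
Let $F$ satisfy {\rm(A0)}, {\rm(A1)}, and let $f\in L^p(D)$ with $n+1<p<\infty$. Then \eqref{eq:non} has an $L^p$-viscosity solution $u\in C(D^\flat)$ that satisfies \eqref{eq:ut} whenever $\overline{14Q_0}\subset D$.
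\end{theorem}

\begin{proof}
Let $F_k$ be mollifications of $F$ in $x$. They satisfy (A0) and (A1). For a.e. $x$, we have $F_k(\cdot,x)\to F(\cdot,x)$ locally uniformly. Choose $f_j\in C_c^\infty(D)$ with $f_j\to f$ in $L^p(D)$. Let $u_{k,j}$ be the Perron solution for $F_k,f_j,\varphi$, and put $u_k=u_{k,k}$.

For fixed $j$, the family $\{u_{k,j}\}_k$ is bounded and locally equicontinuous on $D^\flat$, by \eqref{eq:bar} and \eqref{eq:osc}. By Corollary \ref{cor:diff} and Lemma \ref{lem:known}(i),
\begin{equation}\label{eq:kj}
\sup_D|u_{k,i}-u_{k,j}|\le C\|f_i-f_j\|_{L^{n+1}(D)} .
\end{equation}
So a subsequence of $u_k$ converges locally uniformly on $D^\flat$ to a function $u$. It equals $\varphi$ on $\partial_pD$, and \eqref{eq:ut} passes to the limit.

For every $\psi\in W^{2,1}_{p,\rm loc}$, dominated convergence gives
\[
F_k(D^2\psi,x)+f_k\to F(D^2\psi,x)+f\quad\text{in }L^p_{\rm loc}.
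\]
By \cite{CKS}, viscosity solutions of equations with continuous ingredients are $L^p$-viscosity solutions, and this convergence implies that their locally uniform limit is an $L^p$-viscosity solution of the limit equation.
\end{proof}

\subsection{Linear case}

Assume (H0) and (H1). In this subsection $a:\R^n\to\cK$ is smooth, with bounded derivatives of all orders. It is classical \cite{Lu} that $L=a:D^2$, with domain $W^{2,p}$, generates an analytic semigroup $P_t$ on $L^p(\R^n)$ for $1<p<\infty$. The semigroup is given by the positive fundamental solution, so it does not depend on $p$.

Our constants depend only on $n,\cK$ and the exponents, and not on the derivatives of $a$. Since the class of coefficients is invariant under translations and dilations, we may rescale freely.

\begin{lemma}\label{lem:dom}
Let $p_0\in J$ and $g\in L^p(\R^n)$ with $p_0\le p<\infty$. Then $P_t|g|\le C(M|g|^{p_0})^{1/p_0}$ for all $t>0$.
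\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(B_1)$. We first find a smooth $v$ with
\begin{equation}\label{eq:v}
Lv=-\phi\ \text{ in }\R^n,\qquad |v|\le C\|\phi\|_{L^{p_0}}\ \text{ on }\overline B_3\setminus B_2 .
\end{equation}
Fix a matrix $a^0\in\cK$ and consider on $L^{p_0}$ the operators
\[
T_\theta=(\theta a+(1-\theta)a^0):D^2\Delta^{-1},\qquad0\le\theta\le1.
\]
They are uniformly bounded below, by \eqref{eq:ell} and the density of $\Delta C_c^\infty$. The Fourier multiplier $T_0$ is invertible, so $T_1$ is invertible by the method of continuity. Take $v\in W^{2,p_0}_{\rm loc}$ with $D^2v=-D^2\Delta^{-1}T_1^{-1}\phi$. Then $Lv=-\phi$, so $v$ is smooth. After subtracting an affine function, Poincar\'e's inequality gives $\|v\|_{L^{p_0}(B_4)}\le C\|\phi\|_{L^{p_0}}$. Since $Lv=0$ outside $B_1$, Lemma \ref{lem:known}(iii) yields \eqref{eq:v}.

Next let $U=\int_0^\infty e^{-t}P_t\phi\,dt$. Then $U\ge0$, $U-LU=\phi$, and $U\to0$ at infinity. Put $m=\max_{\partial B_2}U$ and $\sigma=\Lambda^{-1/2}$. The function $\psi=e^{-\sigma(|x|-2)}$ satisfies $L\psi\le\psi$ for $|x|>2$. Hence $U\le m\psi$ there. In $B_3$ we have $L(U-v)=U\ge0$, so the maximum principle and \eqref{eq:v} give
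\[
m\le e^{-\sigma}m+C\|\phi\|_{L^{p_0}} .
\]
Therefore $U(x)\le Ce^{-\sigma|x|}\|\phi\|_{L^{p_0}}$ for $|x|\ge2$.

Given $x\in\R^n$, choose $x'$ with $|x'-x|=2$ and $|x'|=|x|+2$. The parabolic Harnack inequality gives
\[
P_1\phi(x)\le C\min_{2\le t\le3}P_t\phi(x')\le CU(x')\le Ce^{-\sigma|x|}\|\phi\|_{L^{p_0}} .
\]
By density, the resulting bound for $P_1\phi(x)$ holds for all $0\le\phi\in L^{p_0}(B_1)$. Cover $\R^n$ by the balls $B_1(y)$, $y\in n^{-1/2}\mathbb Z^n$, and translate. Then
\[
P_1|g|(0)\le C\sum_ye^{-\sigma|y|}\|g\|_{L^{p_0}(B_1(y))}\le C\big(M|g|^{p_0}(0)\big)^{1/p_0}.
\]
Translation and scaling finish the proof.
\end{proof}

\begin{lemma}\label{lem:cx}
There is $\theta=\theta(n,\lambda,\Lambda)>0$ such that $P_t$ extends holomorphically to $|\arg z|<\theta$ on $L^p(\R^n)$, and there $|P_zg|\le2P_{2\operatorname{Re}z}|g|$.
\end{lemma}

\begin{proof}
Let $g$ be real and $u(x,t)=P_tg(x)$. Both $u$ and $u_t$ belong to $S(0)$. Put $Q=Q_{1/18}(0,1)$. Lemma \ref{lem:known}(iii), estimate \eqref{eq:eps} and the Harnack inequality for $P_t|g|$ give in turn
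\[
|u_t(0,1)|\le C[u_t]_{\epsilon,6Q}\le C\sup_{9Q}|u|\le C_0P_2|g|(0).
\]
After translation and scaling, $|LP_tg|\le C_0t^{-1}P_{2t}|g|$. This extends to complex $g$, on multiplying $g$ by a unimodular constant and taking real parts. Since $\partial_t^kP_t=(LP_{t/k})^k$ and the semigroup is positive,
\[
|\partial_t^kP_tg|\le(C_0k/t)^kP_{2t}|g|\le k!\,(eC_0/t)^kP_{2t}|g| .
\]
Thus the Taylor series at $t$ converges for $|z-t|\le t/(2eC_0)$, and its sum is bounded by $2P_{2t}|g|$. Take $t=\operatorname{Re}z$ and $\tan\theta=1/(2eC_0)$.
\end{proof}

We now use the theorem of L. Weis \cite[Theorem 4.2]{We} in the following form. Let $1<p,q<\infty$. Suppose that a strongly continuous semigroup $P_t$ on $L^p$, with generator $L$, is holomorphic in $|\arg z|<\theta$ and satisfies
\begin{equation}\label{eq:R}
\Big\|\Big(\sum_j|P_{z_j}g_j|^2\Big)^{1/2}\Big\|_{L^p}\le B\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^p}
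\end{equation}
for all finite families with $|\arg z_j|<\theta$. Then $u(t)=\int_0^tP_{t-s}f(s)\,ds$ satisfies
\begin{equation}\label{eq:MR}
\|u_t\|_{L^q(\R_+;L^p)}+\|Lu\|_{L^q(\R_+;L^p)}\le C\|f\|_{L^q(\R_+;L^p)}
\end{equation}
with $C=C(p,q,\theta,B)$. The use of maximal functions to check \eqref{eq:R} is a known device; see \cite{BK}.

\begin{theorem}\label{thm:MR}
If $p\in J$ and $1<q<\infty$, then \eqref{eq:MR} holds for $L=a:D^2$ with $C=C(n,\cK,p,q)$.
\end{theorem}

\begin{proof}
Choose $p_0\in J$ with $p_0<\min\{p,2\}$. By Lemmas \ref{lem:dom} and \ref{lem:cx}, $|P_zg|\le C(M|g|^{p_0})^{1/p_0}$ for $|\arg z|<\theta$. The Fefferman--Stein maximal inequality in $L^{p/p_0}(\ell^{2/p_0})$ then gives \eqref{eq:R}.
\end{proof}

\section{Sobolev solutions}

\subsection{Linear case}

We continue to assume (H0) and (H1), and first treat coefficients that do not depend on time.

\begin{theorem}\label{thm:aut}
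Let $a:\R^n\to\cK$ be measurable, $p\in J$, $1<q<\infty$ and $0<T<\infty$. Put $Y=L^q((0,T);L^p(\R^n))$. For every $f\in Y$, problem \eqref{eq:lin} has a unique solution with $u,Du,D^2u,u_t\in Y$, and
\begin{equation}\label{eq:aut}
\|u_t\|_Y+\|D^2u\|_Y\le C(n,\cK,p,q)\|f\|_Y .
\end{equation}
If $f$ belongs to two such spaces, the two solutions coincide.
\end{theorem}

\begin{proof}
The mollifications $a^k$ of $a$ take values in $\cK$ and converge to $a$ a.e. Let $u_k$ solve \eqref{eq:lin} with coefficients $a^k$. By Theorem \ref{thm:MR} and \eqref{eq:ell}, $u_k$ satisfies \eqref{eq:aut}. Also $\|u_k\|_Y\le T\|\partial_tu_k\|_Y$. So a subsequence converges weakly, together with its derivatives, to a function $u$ that satisfies \eqref{eq:aut} and $u(\cdot,0)=0$. Since $a^k\to a$ boundedly a.e., $a^k:D^2u_k\to a:D^2u$ weakly. Thus $u$ is a solution.

If $u$ is a solution with $f=0$, then \eqref{eq:aut} for $a^k$ gives
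\[
\|u_t\|_Y\le C\|(a-a^k):D^2u\|_Y\to0,
\]
so $u=0$. The last assertion holds because $u_k$ does not depend on the exponents.
\end{proof}

We need a local version. Fix $\tau\in\R$ and let $\chi$ be the indicator of $\{t<\tau\}$. Apply \eqref{eq:aut} to cutoffs of $v$, and remove the gradient term by interpolation on nested cubes in the standard way. For $s\in J$, a cube $Q$ of radius $r$ and $v\in W^{2,1}_s(3Q\cap\{t<\tau\})$, this gives
\begin{equation}\label{eq:loc}
[\chi D^2v]_{s,Q}\le C\big([\chi(v_t-a(x):D^2v)]_{s,3Q}+r^{-2}[\chi v]_{s,3Q}\big).
\end{equation}

Now let $a:\R^{n+1}\to\cK$ be measurable. For $Q=Q_r(x_0,t_0)$ define
\[
a_Q(x)=\frac1{2r^2}\int_{t_0-r^2}^{t_0+r^2}a(x,t)\,dt\in\cK,\qquad
\omega_a(R)=\sup_{Q:\ r\le R}[a-a_Q]_{1,Q}.
\]
We say that $a$ is \emph{VMO in time} if $\omega_a(R)\to0$ as $R\to0$. This condition holds for every time-independent $a$, and for every $a$ that is uniformly continuous in $t$, uniformly in $x$.

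\begin{theorem}\label{thm:vmo}
For $p\in J$ there is $\gamma=\gamma(n,\cK,p)>0$ with the following property. If $\omega_a(R)\le\gamma$ for some $R>0$, then for every $T<\infty$ and $f\in L^p(\R^n\times(0,T))$, problem \eqref{eq:lin} has a unique solution in $W^{2,1}_p(\R^n\times(0,T))$. Its norm is at most $C(n,\cK,p,R,T)\|f\|_{L^p}$.
\end{theorem}

\begin{proof}
Choose $p_1<p_2<p<p_3$ in $J$ with $1/p_1-1/p_3<2/(n+2)$, and put $\vartheta=1-p_1/p_2$. Let $u\in C_c^\infty(\R^{n+1})$ and $f=u_t-a:D^2u$. With $\chi$ as above, set
\[
G=\chi|D^2u|^{p_1},\qquad
\Phi=\mathbb M(\chi|f|^{p_1})+\gamma^\vartheta\big(\mathbb M(\chi|D^2u|^{p_2})\big)^{p_1/p_2}.
\]
For a cube $Q$ of radius at most $R$, put
\[
f_Q=u_t-a_Q:D^2u=f+(a-a_Q):D^2u.
\]
Since $a$ is bounded, H\"older's inequality gives
\begin{equation}\label{eq:fQ}
[\chi f_Q]_{p_1,Q}^{p_1}\le C\inf_Q\Phi .
\end{equation}

Let $Q_0$ have radius $R/27$, and let $Q$ be a dyadic subcube of radius $r$. We check \eqref{eq:dec} with $m=p_3/p_1$. We may assume that $3Q$ meets $\{t<\tau\}$, since otherwise $G=0$ on $3Q$.

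Use Theorem \ref{thm:aut} to solve $w_t-a_{9Q}:D^2w=1_{9Q}f_{9Q}$ up to time $\tau$, with $w=0$ at the initial time of $9Q$. The right hand side is bounded and has bounded support, so $w\in W^{2,1}_{p_1}\cap W^{2,1}_{p_3}$. By \eqref{eq:aut} and \eqref{eq:fQ},
\[
[\chi D^2w]_{p_1,9Q}^{p_1}\le C\inf_Q\Phi .
\]
The function $H=u-w$ satisfies $H_t=a_{9Q}:D^2H$ in the box $9Q\cap\{t<\tau\}$, whose height lies between $72r^2$ and $162r^2$. In particular $|H_t|\le C|D^2H|$ there. By \eqref{eq:loc} and the parabolic Sobolev--Poincar\'e inequality, for a suitable affine function $\ell(x)$,
\[
[\chi D^2H]_{p_3,3Q}\le Cr^{-2}[\chi(H-\ell)]_{p_3,9Q}\le C[\chi D^2H]_{p_1,9Q}.
\]
Hence \eqref{eq:dec} holds with $G_1=\chi|2D^2H|^{p_1}$ and $G_2=\chi|2D^2w|^{p_1}$.

On the largest scale, \eqref{eq:loc} with coefficients $a_{27Q_0}$ and \eqref{eq:fQ} give
\[
[G]_{1,9Q_0}\le C\Big(\inf_{Q_0}\Phi+R^{-2p_1}[\chi u]_{p,27Q_0}^{p_1}\Big).
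\]
Lemma \ref{lem:real} with $s=p/p_1$ therefore yields
\[
\int_{Q_0}\chi|D^2u|^p\le C\int_{Q_0}\Phi^{p/p_1}+CR^{-2p}\int_{27Q_0}\chi|u|^p .
\]
Sum over a tiling of $\R^{n+1}$ by cubes $Q_0$, and use the boundedness of $\mathbb M$ on $L^{p/p_1}$ and $L^{p/p_2}$:
\[
\|\chi D^2u\|_{L^p}\le C\big(\|\chi f\|_{L^p}+\gamma^{\vartheta/p_1}\|\chi D^2u\|_{L^p}+R^{-2}\|\chi u\|_{L^p}\big).
\]
Here $C=C(n,\cK,p)$. For small $\gamma$ we absorb the middle term and use the equation to get
\begin{equation}\label{eq:apr}
\|\chi u_t\|_{L^p}+\|\chi D^2u\|_{L^p}\le C\big(\|\chi f\|_{L^p}+R^{-2}\|\chi u\|_{L^p}\big).
\end{equation}

By density, \eqref{eq:apr} holds for $\tau\le T$ and every $u\in W^{2,1}_p(\R^n\times(0,T))$ with $u(\cdot,0)=0$, extended by zero to $t<0$. For such $u$,
\[
\|u(\cdot,\tau)\|_{L^p}^p\le T^{p-1}\|\chi u_t\|_{L^p}^p\le C\Big(\|f\|_{L^p}^p+\int_0^\tau\|u(\cdot,t)\|_{L^p}^p\,dt\Big).
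\]
Gronwall's inequality and \eqref{eq:apr} give $\|u\|_{W^{2,1}_p}\le C\|f\|_{L^p}$. The same estimate holds for the coefficients $\theta a+(1-\theta)a^0$, where $a^0\in\cK$ is constant and $0\le\theta\le1$. The method of continuity completes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n=2$. Let $a(x,t)$ be measurable, symmetric and VMO in time, with $\lambda I\le a\le\Lambda I$ and $\lambda_{\max}(a)\le K\lambda_{\min}(a)$. Let
\[
\frac{2K}{K+1}<p<\frac{2K}{K-1},\qquad 0<T<\infty .
\]
Then, for every $f\in L^p(\R^2\times(0,T))$, problem \eqref{eq:lin} has a unique solution $u\in W^{2,1}_p(\R^2\times(0,T))$. If $a$ does not depend on $t$, then
\begin{equation}\label{eq:main}
\|u_t\|_{L^p}+\|D^2u\|_{L^p}\le C(\lambda,\Lambda,K,p)\|f\|_{L^p}.
\end{equation}
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:ex}(i) with Theorems \ref{thm:aut} and \ref{thm:vmo}.
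\end{proof}

Using Lemma \ref{lem:ex}(ii) instead, we obtain the following.

\begin{corollary}
Let $n\ge2$, and let $\lambda I\le a\le\Lambda I$ be measurable and VMO in time, with $(n-1+\delta)|a|^2\le(\tr a)^2$ for some $0<\delta<1$. Then \eqref{eq:lin} is uniquely solvable in $W^{2,1}_p$ for all $f\in L^p$, provided that $p$ lies in a neighborhood of $2$ depending only on $n$ and $\delta$.
\end{corollary}

\begin{remark}
The range of $p$ in \eqref{eq:main} is optimal when $\Lambda=K\lambda$. Take $u=(t/T)v(x)$ and let $T\to\infty$; this shows that \eqref{eq:main} implies \eqref{eq:ell}.

For $1<p\le2K/(K+1)$, the function $|x|^{2-2/p}$ solves, away from the origin, an equation of the class whose tangential and radial coefficients have ratio $2/p-1$. Its cutoffs to $\{\rho<|x|<1\}$ violate \eqref{eq:ell} as $\rho\to0$.

For $p\ge2K/(K-1)$, estimate \eqref{eq:ell} would give interior $W^{2,p}$ regularity of $W^{2,2}$ solutions. The examples of Astala, D. Faraco and L. Sz\'ekelyhidi \cite{AFS} rule this out.
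\end{remark}

\subsection{Fully nonlinear case}

Let $n=2$, $\cK=\{\lambda I\le a\le\Lambda I\}$, and let $J$ be given by \eqref{eq:range} with $K=\Lambda/\lambda$. If $v_1,v_2$ are $C^2$, then (A1) gives
\[
F(D^2v_1,x)-F(D^2v_2,x)=a:D^2(v_1-v_2)
\]
for some measurable $a$ with values in $\cK$. Localizing \eqref{eq:ell}, we get, for $s\in J$ and discs $B\Subset B'$,
\begin{equation}\label{eq:slice}
\|D^2(v_1-v_2)\|_{L^s(B)}\le C\big(\|F(D^2v_1,x)-F(D^2v_2,x)\|_{L^s(B')}+\|v_1-v_2\|_{L^s(B')}\big).
\end{equation}
The constant depends on $F$ only through $\lambda$ and $\Lambda$.

\begin{theorem}\label{thm:isaacs}
Let $n=2$, let $F$ satisfy {\rm(A0)}, {\rm(A1)}, and let $f\in L^p(D)$ with $3<p<\infty$. Then \eqref{eq:non} has a solution $u\in C(D^\flat)\cap W^{2,1}_{2,\rm loc}(D)$, with $u_t\in L^p_{\rm loc}(D)$, that satisfies the equation almost everywhere.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:meas} and work along the convergent subsequence.

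Step 1: convergence of the time derivatives. By Corollary \ref{cor:diff}, $\delta_hu_{k,j}\in S(\sup|\partial_tf_j|)$. By \eqref{eq:eps}, Lemma \ref{lem:known}(iii) and the H\"older estimate, $\partial_tu_{k,j}$ exists and is locally H\"older continuous. For fixed $j$, its local H\"older norms are bounded uniformly in $k$.

If $\overline{14Q}\subset D$, then \eqref{eq:eps} and \eqref{eq:kj} give
\[
[\partial_t(u_k-u_{k,j})]_{\epsilon,Q}\le C\|f_k-f_j\|_{L^3(D)} .
\]
By \eqref{eq:ut}, these differences are also bounded in $L^p(Q)$. So they tend to $0$ in $L^2(Q)$ as $k,j\to\infty$. It follows that $\{\partial_tu_k\}$ is precompact in $L^2_{\rm loc}$, and hence $\partial_tu_k\to u_t$ in $L^2_{\rm loc}$.

Step 2: bounds for the Hessians. Fix $t_0$, and suppose that $u_k(\cdot,t_0)-\psi$ has a strict local maximum at $x_0$, with $\psi$ smooth. For small $\eta>0$, the function
\[
u_k(x,t)-\psi(x)-(t-t_0)^2/\eta
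\]
has local maximum points that tend to $(x_0,t_0)$ as $\eta\to0$. At those points $2(t-t_0)/\eta=\partial_tu_k$. Passing to the limit in the viscosity inequality, and arguing in the same way at minima, we see that $v=u_k(\cdot,t_0)$ is a viscosity solution of
\[
F_k(D^2v,x)=\partial_tu_k(\cdot,t_0)-f_k(\cdot,t_0).
\]
The right hand side is locally H\"older continuous, and $|F_k(X,x)-F_k(X,y)|\le C_k|X||x-y|$. In the plane, the frozen equations have interior $C^{2,\alpha}$ estimates by Nirenberg's theorem \cite{Ni}. Caffarelli's Schauder theorem \cite[Theorem 8.1]{CC} therefore gives $v\in C^2$.

Apply \eqref{eq:slice} to $F_k$ with $v_1=v$, $v_2=0$ and $s=2$, and integrate in time. This shows that $D^2u_k$ is bounded in $L^2_{\rm loc}$, so $u\in W^{2,1}_{2,\rm loc}$.

Step 3: the equation. Put $e_k=(F-F_k)(D^2u_k,x)$. By Step 2, $e_k$ is bounded in $L^2_{\rm loc}$. It tends to $0$ locally in measure, because $\sup_{|X|\le N}|(F-F_k)(X,x)|\to0$ a.e. for every $N$. Choose $s\in J$ with $s<2$. Then $e_k\to0$ in $L^s_{\rm loc}$, so
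\[
F(D^2u_k,x)=\partial_tu_k-f_k+e_k\to u_t-f\quad\text{in }L^s_{\rm loc}.
\]
By \eqref{eq:slice}, integrated in time, $D^2u_k$ is a Cauchy sequence in $L^s_{\rm loc}$. Since $F$ is Lipschitz in $X$, we conclude that $F(D^2u,x)=u_t-f$ a.e.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{An} B. Andrews, Fully nonlinear parabolic equations in two space variables, arXiv:math/0402235.
\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008).
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane, J. Reine Angew. Math. 591 (2006).
\bibitem{AIS} K. Astala, T. Iwaniec and E. Saksman, Beltrami operators in the plane, Duke Math. J. 107 (2001).
\bibitem{BK} S. Blunck and P. C. Kunstmann, Weighted norm estimates and maximal regularity, Adv. Differential Equations 7 (2002).
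\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, Comm. Pure Appl. Math. 51 (1998).
\bibitem{Ca} S. Campanato, Un risultato relativo ad equazioni ellittiche del secondo ordine di tipo non variazionale, Ann. Scuola Norm. Sup. Pisa (3) 21 (1967).
\bibitem{CK} H. A. Chang-Lara and D. Kriventsov, Further time regularity for fully non-linear parabolic equations, Math. Res. Lett. 22 (2015).
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\k{e}ch, Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations, Electron. J. Differential Equations 1999, no. 24.
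\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, $L^p$-theory for fully nonlinear uniformly parabolic equations, Comm. Partial Differential Equations 25 (2000).
\bibitem{Do} H. Dong, Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients, Anal. Theory Appl. 36 (2020).
\bibitem{DK} H. Dong and N. V. Krylov, Second-order elliptic and parabolic equations with $B(\R^2,VMO)$ coefficients, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{DKL} H. Dong, N. V. Krylov and X. Li, On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains, St. Petersburg Math. J. 24 (2013).
\bibitem{Es} L. Escauriaza, Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form, Comm. Partial Differential Equations 25 (2000).
\bibitem{EHH} L. Escauriaza, P. Hidalgo-Palencia and S. Hofmann, On the Kato problem for elliptic operators in non-divergence form, Vietnam J. Math. 52 (2024).
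\bibitem{IS} C. Imbert and L. Silvestre, An introduction to fully nonlinear parabolic equations, in Lecture Notes in Math. 2086, Springer, 2013.
\bibitem{JS} R. Jensen and A. \'Swi\k{e}ch, Uniqueness and existence of maximal and minimal solutions of fully nonlinear elliptic PDE, Commun. Pure Appl. Anal. 4 (2005).
\bibitem{KK} D. Kim and N. V. Krylov, Parabolic equations with measurable coefficients, Potential Anal. 26 (2007).
\bibitem{Ko} S. Koike, Perron's method for $L^p$-viscosity solutions, Saitama Math. J. 23 (2005).
\bibitem{K70} N. V. Krylov, On equations of minimax type in the theory of elliptic and parabolic equations in the plane, Math. USSR-Sb. 10 (1970).
\bibitem{K07} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007).
\bibitem{K16} N. V. Krylov, On parabolic equations in one space dimension, Comm. Partial Differential Equations 41 (2016).
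\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Math. USSR-Izv. 16 (1981).
\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{Mou} C. Mou, Perron's method for nonlocal fully nonlinear equations, Anal. PDE 10 (2017).
\bibitem{Na} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997).
\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, Singular solutions of Hessian elliptic equations in five dimensions, J. Math. Pures Appl. 100 (2013).
\bibitem{Ni} L. Nirenberg, On nonlinear elliptic partial differential equations and H\"older continuity, Comm. Pure Appl. Math. 6 (1953).
\bibitem{Sh} Z. Shen, The $L^p$ boundary value problems on Lipschitz domains, Adv. Math. 216 (2007).
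\bibitem{Ta} G. Talenti, Equazioni lineari ellittiche in due variabili, Matematiche (Catania) 21 (1966).
\bibitem{Wa} L. Wang, On the regularity theory of fully nonlinear parabolic equations: I, Comm. Pure Appl. Math. 45 (1992).
\bibitem{We} L. Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, Math. Ann. 319 (2001).
\end{thebibliography}

\end{document}
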